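# The Lévy–Khintchine theorem for convex and sublinear expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify stochastically continuous processes in $\mathbb R^d$ with stationary independent increments under a convex expectation. The generator always exists on $C_b^\infty$ and determines the convolution semigroup. Tight semigroups correspond bijectively to superlinear convex costs on classical Lévy triplets, and sublinear ones to compact convex sets of triplets. No moment, decomposition or differentiability assumption is made. We also characterise the infinitely divisible and strictly stable laws, and give a necessary and sufficient condition for convergence of i.i.d. triangular arrays. One part of the classical theory fails: the law at time one does not determine the process. As a special case, we answer the question of Erreygers and De Bock on deriving the imprecise Poisson process from axioms.

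## 1. Introduction

Erreygers and De Bock [8] define an imprecise Poisson process by prescribing an interval of rates. They ask whether the interval can instead be deduced from conditions such as orderliness, Markovianity and homogeneity. This is the simplest case of a basic question about nonlinear expectations:

> Is every process with stationary independent increments generated by a family of classical Lévy triplets?

**Previous results.**

- Hu and Peng [10] obtained such a representation for sublinear processes that are assumed to split as $X^c+X^d$, with $\mathbb E|X_t^c|^3=o(t)$ and $\mathbb E|X^d_t|\le Ct$.
- Neufeld and Nutz [17] and Denk, Kupper and Nendel [7] constructed processes from given sets of triplets.
- Kühn [16] represented a sublinear generator by triplets, assuming that its domain contains $C_c^\infty$.
- Hu, Jiang, Liang and Peng [9] call the representation for infinite-activity jumps an important open question, referring to [10, Remark 23] and [17, p. 71]. They prove it for certain limit processes with stable jumps. Sufficient conditions for stable limit theorems appear in [2, 9, 13].
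- The papers [3, 4] give comparison and approximation theorems for convex semigroups once the generator is known on test functions. Criens and Kupper [5] give a dual representation by penalties on path measures.

**What is new.** Theorem 1 answers the question in general. Theorem 2 characterises infinite divisibility, and Theorem 3 is the corresponding limit theorem. The sufficiency half of Theorem 3 is close to the Chernoff-type results of [4]; the main new point there is necessity. Theorem 4 shows that the classical uniqueness of convolution roots fails.

**Borrowed ideas.** We use Hunt's averaging argument [11], the passage from a regularity estimate to a generator in [1], Nisio's envelope [18, 7], and Krylov's mollification of supersolutions [15]. Our main device is to turn the dual penalties of small increments into functions on Lévy triplets and take their Γ-limit.

## 2. Results

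### Convex expectations

Let $\mathcal U$ be the space of bounded uniformly continuous functions on $\mathbb R^d$, and let $\mathcal D=C_b^\infty(\mathbb R^d)$. Put $\|f\|_k=\max_{|\beta|\le k}\|\partial^\beta f\|_\infty$ and $\rho(y)=1\wedge|y|$. Fix a smooth, radially nondecreasing $\chi$ that equals $0$ for $|y|\le1$ and $1$ for $|y|\ge2$. Put $\chi_R=\chi(\cdot/R)$.

A *convex expectation* is a monotone convex map $E:\mathcal U\to\mathbb R$ with $E(0)=0$ and $E(f+r)=E(f)+r$ for constants $r$. It is *sublinear* if it is also positively homogeneous. It is a *law* if it is tight:
$$\lim_{R\to\infty}E(K\chi_R)=0\quad\text{for every }K>0.$$
For linear $E$, tightness is countable additivity. Convergence of convex expectations means pointwise convergence on $\mathcal U$.

The operator $T_Ef(x)=E(f(x+\cdot))$ is a sup-norm contraction and preserves moduli of continuity. Convolution is defined by $(E*F)(f)=E(T_Ff)$. It describes a sum of independent variables in Peng's sense.

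A *Lévy semigroup* is a family $(E_t)_{t\ge0}$ of convex expectations such that
$$E_s*E_t=E_{s+t},\qquad E_t\to E_0=\delta_0\quad(t\downarrow0).$$
The marginals of a stochastically continuous process with stationary independent increments form a Lévy semigroup, and every tight Lévy semigroup arises this way [7].

### Costs on Lévy triplets

We identify a classical triplet $(b,a,\nu)$ with the functional
$$\ell(f)=b\cdot\nabla f(0)+\tfrac12\operatorname{tr}(a\nabla^2f(0))+\int\Big(f(y)-f(0)-\frac{y\cdot\nabla f(0)}{1+|y|^2}\Big)\nu(dy)$$
on $\mathcal D$. These functionals form a convex cone $\mathcal L$, which we metrise by the norm
$$\|\ell\|=\sup\{|\ell(f)|:\|f\|_3\le1\}.$$
Write $p_t^\ell$, $P_t^\ell$ and $A^\ell$ for the marginals, semigroup and generator of the classical Lévy process with triplet $\ell$. The topology of $\mathcal L$ is that of weak convergence of $p_1^\ell$; see Section 3.

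A *cost* is a convex function $c:\mathcal L\to[0,\infty]$ with compact sublevel sets and $\min c=0$. It is *superlinear* if for every $M$ there is $C_M$ with $c(\ell)\ge M\|\ell\|-C_M$. Define
$$G^c(f)=\sup_\ell\big(\ell(f)-c(\ell)\big),\qquad J_hf=\sup_\ell\big(P_h^\ell f-hc(\ell)\big),$$
$$S_t^cf=\sup\{J_{t_1}\cdots J_{t_m}f:\ m\ge1,\ t_i>0,\ t_1+\dots+t_m=t\},\qquad S_0^c=I,$$
and $E_t^c(f)=S_t^cf(0)$. Thus $E_t^c$ is the value of optimally switching between classical Lévy processes at running cost $c$.

If $\Theta\subset\mathcal L$ is nonempty, compact and convex, then $E_t^\Theta$ and $G^\Theta$ refer to the cost that is $0$ on $\Theta$ and $\infty$ elsewhere.

### The theorems

**Theorem 1 (Lévy–Khintchine formula).**

(a) *For every Lévy semigroup, tight or not, the limit*
$$G(f)=\lim_{t\downarrow0}\frac{E_t(f)-f(0)}t$$
*exists and is finite for all $f\in\mathcal D$, uniformly on $\|\cdot\|_4$-bounded sets. This generator determines the semigroup.*

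(b) *The map $c\mapsto(E_t^c)$ is a bijection from superlinear costs onto Lévy semigroups of laws. The generator of $(E^c_t)$ is $G^c$, and*
$$c(\ell)=\sup_{f\in\mathcal D}\big(\ell(f)-G^c(f)\big).$$
*Sublinear semigroups correspond to nonempty compact convex sets $\Theta$, and $\Theta=\{\ell:p_t^\ell\le E_t\text{ for all }t\}$.*

**Theorem 2 (infinite divisibility).** *For a law $E$, the following are equivalent.*

1. *For every $n$ there is a law $F_n$ with $F_n^{*n}=E$.*
2. *$F_n^{*k_n}\to E$ for some laws $F_n$ and integers $k_n\to\infty$.*
3. *$E=E_1^c$ for some cost $c$.*

*If $E$ is sublinear, these hold if and only if $E=E_1^\Theta$ for a nonempty compact convex $\Theta$.*

The cost in Theorem 2 is not required to be superlinear. For example, let $d=1$, $c(0,a,0)=a$, and $c=\infty$ elsewhere. Then $J_h$ does not depend on $h$, and $E_1^c$ is a nontrivial idempotent law.

**Theorem 3 (triangular arrays).** *For laws $F_n$, the following are equivalent.*

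1. *There is a Lévy semigroup of laws $(E_t)$ such that $F_n^{*k_n}\to E_t$ whenever $k_n/n\to t\in[0,\infty)$.*
2. *The finite limit $G(f)=\lim_n n(F_n(f)-f(0))$ exists for all $f\in\mathcal D$, and $G(K\chi_R)\to0$ as $R\to\infty$ for every $K>0$.*

*In that case $G$ is the generator of $(E_t)$.*

**Theorem 4 (non-uniqueness).** *There is a continuum of distinct sublinear Lévy semigroups of laws on $\mathbb R$ that coincide at every integer time. All their triplets are compound Poisson with integer jumps, and each moment of their Lévy measures is uniformly bounded.*

Section 9 applies these theorems to stable laws and to the imprecise Poisson process.

## 3. Preliminaries

### Duality

A *state* is a positive linear functional $\mu$ on $\mathcal U$ with $\mu(1)=1$. The *penalty* of $E$ is $\gamma(\mu)=\sup_f(\mu(f)-E(f))$. By Hahn–Banach, $E$ has a subgradient at each $f$, and every subgradient is a state. Hence
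$$E(f)=\max_\mu\big(\mu(f)-\gamma(\mu)\big),\qquad \min\gamma=0.$$
By induction,
$$T_E^jf\ge T_\mu^jf-j\gamma(\mu).\tag{1}$$

We also have $\mu(\chi_R)\le(\gamma(\mu)+E(K\chi_R))/K$. So if $E$ is a law, every state of finite penalty is a probability measure. A maximiser for $E(f)$ has penalty at most $2\|f\|_\infty$, so the same inequality gives:

**(C)** If the laws $E_i$ are uniformly tight and $g_n\to g$ boundedly and locally uniformly in $\mathcal U$, then $\sup_i|E_i(g_n)-E_i(g)|\to0$.

In particular, a convolution of laws is a law. We also use a version of Fatou's lemma.

**(F)** Let the $g_n$ be uniformly bounded, with a common modulus of continuity, and let $\liminf g_n\ge g$. If probability measures $\sigma_n$ converge weakly to $\sigma$, then $\liminf\sigma_n(g_n)\ge\sigma(g)$.

To see this, test against the continuous function $\inf_{n\ge m}g_n$ and let $m\to\infty$.

### Classical facts

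Put $\phi_0=|y|^2/(1+|y|^2)$ and $\phi_i=y_i/(1+|y|^2)$ for $1\le i\le d$. Let
$$N(\ell)=\sum_{i=0}^d|\ell(\phi_i)|=\operatorname{tr}a+\int\phi_0\,d\nu+\sum_{i=1}^d|b_i|.$$
For $r\ge1$, Taylor's formula gives
$$|\ell(f)|\le C_dN(\ell)\|f\|_{C^2(B_r)}+\nu(|y|>r)\|f\|_\infty.\tag{2}$$
Thus $N(\ell)$ and $\|\ell\|$ are comparable on $\mathcal L$. We use three facts.

**(L1)** Norm convergence $\ell_n\to\ell$ in $\mathcal L$, pointwise convergence on $\mathcal D$, and weak convergence $p_1^{\ell_n}\to p_1^\ell$ are equivalent. The set $\{p_1^\ell:\ell\in\mathcal L\}$ is weakly closed.

**(L2)** Let $\mu_n$ be probability measures and $k_n\to\infty$. Then $\mu_n^{*k_n}$ converges weakly if and only if $k_n(\mu_n-\delta_0)$ converges to some $\ell\in\mathcal L$. The weak limit is then $p_1^\ell$.

**(L3)** A set $\Theta\subset\mathcal L$ is relatively compact if and only if it is bounded and $\sup_{\ell\in\Theta}\ell(\chi_R)\to0$. In that case $\sup_{\ell\in\Theta}\|A^\ell\chi_R\|_\infty\to0$.

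With pointwise convergence on $\mathcal D$, (L1) and (L2) are the classical convergence theorems [12, Theorem VII.2.9], [14, Chapter 15]. Along a pointwise convergent sequence, $N(\ell_n)$ is bounded and the tails of $\nu_n$ are uniformly small. So (2) and Arzelà–Ascoli give norm convergence.

Necessity in (L3) is Dini's theorem. For the rest, apply (2) to $\chi_R(x+\cdot)-\chi_R(x)$ with $r=\sqrt R$. This gives
$$\|A^\ell\chi_R\|_\infty\le CN(\ell)R^{-1/2}+\nu(|y|>\sqrt R).$$
Since $p_1^\ell(\chi_R)\le\|A^\ell\chi_R\|_\infty$, Prokhorov's theorem and (L1) give relative compactness.

## 4. Automatic differentiability: proof of Theorem 1(a)

This section does not use tightness. The following lemma turns continuity into a linear rate.

**Lemma 5.** *There are $\varepsilon_0,C_0>0$, depending only on $d$, with the following property. Let $E$ be a convex expectation, let $M,L>0$, and put $K=(MC_0+1)/\varepsilon_0$. If $E^{*j}(K\rho)\le1$ for all integers $0\le j\le L$, then*
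$$E(f)-f(0)\le MC_0/L\qquad\text{whenever }f\in\mathcal D,\ \|f\|_3\le M.$$

*Proof.* We first prove a linear statement. If $\mu$ is a state, $k\ge1$, and $\mu^{*j}(\rho)\le\varepsilon_0$ for all $0\le j<k$, then
$$k\|\mu-\delta_0\|\le C_0.\tag{3}$$

Put $g_i=k^{-1}\sum_{j<k}T_\mu^j\phi_i$ for $0\le i\le d$. The operator $T_\mu$ commutes with derivatives on $\mathcal D$, so $\|g_i-\phi_i\|_2\le C_d\varepsilon_0$. Telescoping gives
$$k|\mu(g_i)-g_i(0)|=|\mu^{*k}(\phi_i)|\le1.$$

Choose $r>0$ with $\nabla^2\phi_0\ge I$ on $B_r$, and put $B=2+2\sum_{i\ge1}\|\phi_i\|_2$. Choose $A$ so large that, whenever $\|H\|_2\le B$, the function $A\phi_0+H$ is convex on $B_r$ and exceeds its value at $0$ outside $B_r$.

Let $\|f\|_3\le1$. We have $\nabla\phi_0(0)=0$ and $\nabla\phi_i(0)=e_i$. So, if $\varepsilon_0$ is small enough in terms of $d$, there are $a_i\in[-2,2]$ such that
$$V=Ag_0+\sum_{i\ge1}a_ig_i-f$$
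satisfies $\nabla V(0)=0$ and $\|V-A\phi_0\|_2\le B$. Then $V\ge V(0)$ everywhere, so $\mu(V)\ge V(0)$. This gives $k(\mu(f)-f(0))\le A+2d$. Applying it to $\pm f$ proves (3) with $C_0=A+2d$.

Now let $\|f\|_3\le M$ and $E(f)>f(0)$. Let $\mu$ be a maximiser for $E(f)$, and put $m=\|\mu-\delta_0\|$. Then
$$0<E(f)-f(0)\le Mm-\gamma(\mu).$$
Inequality (3) fails for $k=\lfloor C_0/m\rfloor+1$. Hence $\mu^{*j}(\rho)>\varepsilon_0$ for some $j\le C_0/m$. By (1),
$$E^{*j}(K\rho)>K\varepsilon_0-jMm\ge1.$$
So $j>L$. Thus $m<C_0/L$, which proves the lemma. ∎

*Proof of Theorem 1(a).* Write $T_t=T_{E_t}$. For $f\in\mathcal U$ and $\varepsilon>0$ there is $K$ with $|f(x+y)-f(x)|\le\varepsilon+K\rho(y)$. Since $E_t(\pm K\rho)\to0$, the map $t\mapsto T_tf$ is norm continuous.

Put $G_h(f)=(E_h(f)-f(0))/h$. For any such functional, $G_hf$ denotes the function $x\mapsto G_h(f(x+\cdot))$.

Given $M$, take $K$ from Lemma 5 and choose $\tau>0$ with $E_t(K\rho)\le1$ for $t\le\tau$. Lemma 5 with $L=\tau/h$ gives $G_h(f)\le MC_0/\tau$ for all $h>0$ and $\|f\|_3\le M$. The $G_h$ are convex and vanish at $0$. They are therefore bounded and Lipschitz on each $\|\cdot\|_3$-ball, uniformly in $h$.

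*Existence.* Below, $C$ depends only on the semigroup and on a bound for $\|f\|_4$. The function $G_hf$ is bounded by $C$ and is $C$-Lipschitz. Let $t=kh\le1$ with $k\in\mathbb N$. Mollifying $G_hf$ at scale $t^{1/3}$ gives $\psi\in\mathcal D$ with
$$\|\psi-G_hf\|_\infty\le Ct^{1/3},\qquad\|\psi\|_3\le Ct^{-2/3}.$$
For $0\le s\le t$, it follows that
$$\|T_h(f+s\psi)-f-(s+h)\psi\|_\infty=h\|G_h(f+s\psi)-\psi\|_\infty\le Cht^{1/3}.$$
Since $T_h$ is a contraction, summing these errors gives $\|G_tf-G_hf\|_\infty\le Ct^{1/3}$. Therefore
$$\|G_tf-G_sf\|_\infty\le C(t^{1/3}+s^{1/3})$$
for rational $s,t\in(0,1]$, and by continuity for all $s,t\in(0,1]$. This proves existence and uniformity of the limit.

*Uniqueness.* Let $(T_t')$ have the same generator, and let $f\in\mathcal U$. Take a smooth probability density $\kappa_\eta$ with compact support in $(0,\eta)\times B_\eta$, and put
$$u_\eta(t,x)=\iint T_{t+s}f(x+y)\,\kappa_\eta(s,y)\,ds\,dy.\tag{4}$$
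This function is smooth with bounded derivatives. The integral converges in $\mathcal U$, so convexity gives $T_hu_\eta(t)\le u_\eta(t+h)$.

By the uniformity just proved, $T_h'u_\eta(t)\le u_\eta(t+h)+o(h)$ uniformly in $t$ and $x$. Iterating gives $T_t'u_\eta(0)\le u_\eta(t)$. Letting $\eta\to0$ gives $T_t'f\le T_tf$, and symmetry gives equality. ∎

In particular, for sublinear Lévy semigroups the domain hypothesis in Kühn's representation theorem [16] always holds, even without tightness.

## 5. The semigroup of a cost

Fix a cost $c$, not necessarily superlinear, and $\ell^0$ with $c(\ell^0)=0$. Write $S_t=S_t^c$. Each $E_t^c$ is a convex expectation with operator $S_t$.

**Lemma 6.**

1. *$S_{s+t}=S_sS_t$.*
2. *If $u$ is smooth with bounded derivatives and $G^cu\le\partial_tu$ on $[0,\tau]\times\mathbb R^d$, then $S_tu(0)\le u(t)$ for $t\le\tau$.*
3. *For each $K>0$, $G^c(K\chi_R)\to0$ as $R\to\infty$. The $E_t^c$ are uniformly tight for $t$ in bounded intervals.*
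4. *For $f\in\mathcal U$, define $u_\eta$ by (4) with $S$ in place of $T$. Then $G^cu_\eta\le\partial_tu_\eta$ and $u_\eta(0)\ge f-\omega(\eta)$, where $\omega(\eta)\to0$ as $\eta\to0$.*
5. *For $f\in\mathcal U$, the map $t\mapsto S_tf(x)$ is continuous on $(0,\infty)$.*

*Proof.* *Part 1.* Since $J_{h+k}\le J_hJ_k$, the products defining $S_t$ increase under refinement. This gives $S_{s+t}\le S_sS_t$. By equicontinuity and separability, $S_tf$ is the pointwise limit of an increasing sequence of such products. Each $J_h$ commutes with bounded increasing limits, which gives the reverse inequality.

*Part 2.* Dynkin's formula gives
$$P_h^\ell u(r)-u(r+h)=\int_0^hP_s^\ell(A^\ell u-\partial_tu)(r+h-s)\,ds\le hc(\ell).$$
So $J_hu(r)\le u(r+h)$, and we iterate.

*Part 3.* By (L3), $\zeta_R=\sup_{c(\ell)\le1}\|A^\ell\chi_R\|_\infty\to0$. If $1<c(\ell)<\infty$, then $\ell^0+(\ell-\ell^0)/c(\ell)$ has cost at most $1$. Hence $\|A^\ell\chi_R\|_\infty\le2\zeta_R(1+c(\ell))$ whenever $c(\ell)<\infty$.

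Once $2K\zeta_R\le1$, we obtain $G^c(K\chi_R(x+\cdot))\le2K\zeta_R$ for every $x$. Also $G^c(K\chi_R)\ge K\ell^0(\chi_R)\ge0$. Part 2 now gives $E_t^c(K\chi_R)\le2K\zeta_Rt$.

*Part 4.* Fix positive $\theta_i$ with sum $1$. By (F) and induction, $t\mapsto J_{\theta_1t}\cdots J_{\theta_mt}f(x)$ is lower semicontinuous on $(0,\infty)$. Hence so is $t\mapsto S_tf(x)$. In particular, $u_\eta$ is well defined, and it is smooth with bounded derivatives.

Integrate $P_h^\ell S_rf-hc(\ell)\le S_{r+h}f$ against $\kappa_\eta$ and differentiate at $h=0$. This gives $A^\ell u_\eta-c(\ell)\le\partial_tu_\eta$. Since $S_s\ge P_s^{\ell^0}$, we may take
$$\omega(\eta)=\sup_{s\le\eta,\ |y|\le\eta}\|P_s^{\ell^0}f(\cdot+y)-f\|_\infty.$$

*Part 5.* We have $S_{t-s}f\le S_tf+\omega(s)$. Together with lower semicontinuity, this gives left continuity at $t>0$. Hence $v_\eta=u_\eta(t-\eta)$ converges to $S_tf$ boundedly and locally uniformly.

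By part 4, $G^cv_\eta\le C_\eta$ for some constant $C_\eta$. So $S_sv_\eta\le v_\eta+C_\eta s$ by part 2. By part 3 and (C),
$$\sup_{s\le1}|S_sv_\eta(x)-S_{s+t}f(x)|\to0\qquad(\eta\to0).$$
Letting $s\to0$ and then $\eta\to0$ gives $\limsup_{s\downarrow0}S_{t+s}f(x)\le S_tf(x)$. Lower semicontinuity completes the proof. ∎

## 6. Limits of convolution powers

Let $F_n$ be laws with penalties $\gamma_n$ and operators $T_n$, and let $0<h_n\to0$. Define convex functions $c_n$ on $\mathcal L$ by
$$c_n\Big(\frac{\mu-\delta_0}{h_n}\Big)=\frac{\gamma_n(\mu)}{h_n}$$
for probability measures $\mu$, and $c_n=\infty$ elsewhere. Then $\min c_n=0$ and
$$G_n(f):=\frac{F_n(f)-f(0)}{h_n}=\max_\ell\big(\ell(f)-c_n(\ell)\big).$$

Call $(c_n)$ *equicoercive* if $n_j\to\infty$ and $\sup_jc_{n_j}(\ell_j)<\infty$ imply that $(\ell_j)$ has a convergent subsequence.

Recall that $c_n$ *Γ-converges* to $c$ if:

- $\ell_n\to\ell$ implies $\liminf c_n(\ell_n)\ge c(\ell)$;
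- every $\ell$ has a *recovery sequence* $\ell_n\to\ell$ with $c_n(\ell_n)\to c(\ell)$.

Every sequence of functions on a separable metric space has a Γ-convergent subsequence [6, Theorem 8.5], and Γ-limits are lower semicontinuous. The space $\mathcal L$ is separable by (L1).

**Lemma 7.** *If $h_n=1/k_n$ and $F_n^{*k_n}$ converges to a law $E$, then $(c_n)$ is equicoercive.*

*Proof.* Along a subsequence, let $\ell_n=k_n(\mu_n-\delta_0)$ satisfy $c_n(\ell_n)\le A$. By (1),
$$\limsup_n\mu_n^{*k_n}(\chi_R)\le\frac{A+E(K\chi_R)}K.$$
Choosing first $K$ and then $R$ large shows that $(\mu_n^{*k_n})$ is tight. Now apply Prokhorov's theorem and (L2). ∎

**Proposition 8.** *Suppose that $(c_n)$ is equicoercive and Γ-converges to $c$. Then $c$ is a cost, and $F_n^{*k_n}\to E_t^c$ whenever $k_nh_n\to t>0$.*

*Proof.* Convex combinations of recovery sequences show that $c$ is convex. If $c(\ell^j)\le A$ for all $j$, choose $n_j\uparrow\infty$ and $\ell_j$ with $\|\ell_j-\ell^j\|\le1/j$ and $c_{n_j}(\ell_j)\le A+1$. Equicoercivity then shows that the closed set $\{c\le A\}$ is compact.

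Choose $\ell_n^0$ with $c_n(\ell_n^0)=0$. This sequence is relatively compact, and its limit points have cost $0$. So $c$ is a cost. Fix $f\in\mathcal U$.

*Lower bound.* Let $c(\ell)<\infty$, and take a recovery sequence $(\mu_n-\delta_0)/h_n$. If $j_nh_n\to s>0$, then $\mu_n^{*j_n}\to p_s^\ell$ by (L2), and $j_n\gamma_n(\mu_n)\to sc(\ell)$. For $g_n$ and $g$ as in (F), inequality (1) therefore gives
$$\liminf_nT_n^{j_n}g_n\ge P_s^\ell g-sc(\ell).$$
Take the supremum over $\ell$. Given a partition $t=t_1+\dots+t_m$, split $k_n$ proportionally and apply this bound $m$ times. Taking the supremum over partitions gives $\liminf T_n^{k_n}f\ge S_t^cf$.

*Consistency.* Let $\Phi\subset\mathcal D$ be $\|\cdot\|_3$-bounded with $\sup_\Phi G^c<\infty$, and let $0<\theta<1$. We claim that
$$G_n(\theta g)\le\theta G^c(g)+o(1)\qquad\text{uniformly for }g\in\Phi.\tag{5}$$
The factor $\theta$ is needed because $G^c$ may be infinite arbitrarily close to $\Phi$.

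Choose $B$ bounding $|G^c(g)|$ and $|\ell_n^0(g)|$ for all $n$ and all $g\in\Phi$. Choose $A>0$ with $\theta(A+2B+1)\le A$. There are numbers $0\le\varepsilon_n\to0$ such that
$$\ell(g)-c_n(\ell)\le G^c(g)+\varepsilon_n\qquad\text{if }g\in\Phi\text{ and }c_n(\ell)\le A.\tag{6}$$
Indeed, suppose that along a subsequence $\ell_n(g_n)-c_n(\ell_n)\ge G^c(g_n)+\delta$, with $\delta>0$ and $c_n(\ell_n)\le A$. By equicoercivity we may assume $\ell_n\to\ell$. Since $G^c(g_n)\ge\ell(g_n)-c(\ell)$, we get
$$\delta\le(\ell_n-\ell)(g_n)+c(\ell)-c_n(\ell_n).$$
The right side has nonpositive limit superior, a contradiction.

If $c_n(\ell)\le A$, then (6) gives $\theta\ell(g)-c_n(\ell)\le\theta G^c(g)+\varepsilon_n$.

If $A<c_n(\ell)<\infty$, put $\lambda=A/c_n(\ell)$ and apply (6) to $\ell_n^0+\lambda(\ell-\ell_n^0)$. Once $\varepsilon_n\le1$, this yields
$$\lambda(\ell-\ell_n^0)(g)\le A+2B+1\le A/\theta.$$
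Hence $\theta\ell(g)-c_n(\ell)\le\theta\ell_n^0(g)\le\theta G^c(g)+\varepsilon_n$. This proves (5).

*Upper bound.* Take $u_\eta$ from Lemma 6 and apply (5) to $\Phi=\{u_\eta(r,x+\cdot):r\ge0,\ x\in\mathbb R^d\}$. Uniformly in $r$ and $x$,
$$T_n(\theta u_\eta(r))\le\theta u_\eta(r)+\theta h_n\partial_tu_\eta(r)+o(h_n)=\theta u_\eta(r+h_n)+o(h_n).$$
Also $f\le\theta u_\eta(0)+(1-\theta)\|f\|_\infty+\omega(\eta)$. Iterating gives
$$\limsup_nT_n^{k_n}f\le\theta u_\eta(t)+(1-\theta)\|f\|_\infty+\omega(\eta).$$
By part 5 of Lemma 6, $u_\eta(t)\to S_t^cf$ pointwise as $\eta\to0$. Finally let $\theta\uparrow1$. ∎

**Lemma 9.** *In the setting of Proposition 8, suppose also that for every $M$ there is $C_M$ with*
$$c_n(\ell)\ge M\|\ell\|-C_M\qquad\text{for all }n\text{ and }\ell.\tag{7}$$
*Then $c$ is superlinear and $G_n\to G^c$ pointwise on $\mathcal D$.*

*Proof.* Recovery sequences show that $c$ satisfies (7) and that $\liminf G_n(f)\ge G^c(f)$. Let $\ell_n$ attain $G_n(f)$. Then
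$$c_n(\ell_n)\le(\ell_n-\ell_n^0)(f)\le\|f\|_3(\|\ell_n\|+\|\ell_n^0\|).$$
By (7), $c_n(\ell_n)$ is bounded. Equicoercivity and Γ-convergence now give $\limsup G_n(f)\le G^c(f)$. ∎

Note that (7) is equivalent to the bound $G_n(f)\le C_M$ for all $n$ and all $\|f\|_3\le M$.

## 7. Proofs of Theorems 2, 1(b) and 3

*Proof of Theorem 2.* Lemma 6 gives (3)⇒(1), and (1)⇒(2) is trivial. For (2)⇒(3), put $h_n=1/k_n$, pass to a Γ-convergent subsequence, and apply Lemma 7 and Proposition 8.

Now suppose that $E$ is sublinear and $E=F^{*n}$. Put $F_\lambda(f)=F(\lambda f)/\lambda$. Then $F_\lambda^{*n}=E$. As $\lambda\downarrow0$, the uniformly tight laws $F_\lambda$, $\lambda\le1$, decrease to a sublinear law $F_0$. By (C) and induction, $F_0^{*n}=E$.

Thus all roots can be chosen sublinear. The corresponding $c_n$ take only the values $0$ and $\infty$, and so does their Γ-limit. Hence $E=E_1^\Theta$. ∎

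*Proof of Theorems 1(b) and 3.*

**Step 1: superlinear costs give distinct Lévy semigroups.** Let $c$ be superlinear. Then $G^c$ is convex, vanishes at $0$, and is bounded above on $\|\cdot\|_3$-balls. Hence it is Lipschitz on such balls.

For $f\in\mathcal D$ and $\varepsilon>0$, choose $\psi\in\mathcal D$ with $G^cf+\varepsilon\le\psi\le G^cf+2\varepsilon$. For small $t$, the function $f+t\psi$ satisfies the hypothesis of part 2 of Lemma 6. Thus, for every $\ell$,
$$P_t^\ell f-tc(\ell)\le S_t^cf\le f+t\psi.$$
Since $\mathcal D$ is dense in $\mathcal U$, it follows that $(E_t^c)$ is a Lévy semigroup of laws with generator $G^c$.

Extend $c$ by $\infty$ to the linear span of $\mathcal L$, equipped with pointwise convergence on $\mathcal D$. Its sublevel sets are compact, hence closed, in this topology. The Fenchel–Moreau theorem gives $c(\ell)=\sup_f(\ell(f)-G^c(f))$. This proves injectivity.

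**Step 2: (1)⇒(2) in Theorem 3, and surjectivity.** Assume (1), and put $h_n=1/n$. Lemma 7 gives equicoercivity.

For each $K$ there is $\tau>0$ such that $F_n^{*j}(K\rho)\le1$ for all $n$ and all $j\le\tau n$. Otherwise (1) would fail at $t=0$. Lemma 5 therefore gives (7).

By Proposition 8 and Lemma 9, every subsequence has a further subsequence along which $G_n\to G^c$, where $c$ is superlinear and $E_t^c=E_t$ for all $t$. By Step 1, $c$ does not depend on the subsequence. Together with part 3 of Lemma 6, this proves (2).

For any Lévy semigroup of laws, $F_n=E_{1/n}$ satisfies (1) by continuity in time. So the argument just given proves surjectivity in Theorem 1(b).

If the semigroup is sublinear, then so is $G^c$. Its conjugate $c$ is therefore $0$ on $\Theta=\{\ell:\ell\le G^c\}$ and $\infty$ elsewhere. Every $\ell\in\Theta$ satisfies $p_t^\ell\le E_t$ for all $t$, and the converse follows by differentiating at $0$. Finally, every $E_t^\Theta$ is sublinear by construction.

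**Step 3: (2)⇒(1) in Theorem 3.** We have $\ell(f)\le G_n(f)+c_n(\ell)$. Taking $f=\pm K\phi_i$ gives (7), because $\|\ell\|\le C N(\ell)$. Taking $f=K\chi_R$ shows that, if $c_{n_j}(\ell_j)\le A$ and $n_j\to\infty$, then
$$\limsup_j\ell_j(\chi_R)\le\frac{A+G(K\chi_R)}K.$$
By (7) and (L3), $(c_n)$ is equicoercive.

Every subsequential Γ-limit $c$ is superlinear and satisfies $G^c=G$, by Lemma 9. It is therefore unique, and Proposition 8 gives (1) for $t>0$.

For $f\in\mathcal D$, (7) and convexity give $\|T_nf-f\|_\infty\le C_f/n$. Hence $\|T_n^kf-f\|_\infty\le C_fk/n$, which gives (1) for $t=0$. ∎

## 8. Proof of Theorem 4

We construct a nonlinear term whose effect vanishes after each full unit of time.

For $p\in\ell^1(\mathbb Z)$, write
$$[p]f(x)=\sum_jp(j)f(x+j),\qquad\hat p(\xi)=\sum_jp(j)e^{ij\xi}.$$
Thus $[p][p']=[p*p']$. Put $I_r=r\pi/3+[-\frac14,\frac14]$ for $r=0,1,2$. The five arcs $I_0,\pm I_1,\pm I_2$ are disjoint modulo $2\pi$.

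**The kernels.** Let $\beta$ be a smooth even probability density supported in $[-\frac18,\frac18]$. Define
$$m(j)=\Big(\int\beta(\xi)e^{-ij\xi}d\xi\Big)^2,\qquad k(j)=m(j)\cos\frac{\pi j}3,\qquad w(j)=m(j)\cos\frac{2\pi j}3.$$
These sequences are even and rapidly decreasing, with $m\ge0$ and $m(0)=1$. Their transforms are supported in $I_0$, $\pm I_1$ and $\pm I_2$, respectively. For $\varepsilon\in[-1,1]$, put $m_\varepsilon=m+\varepsilon w$. Then $0\le m_\varepsilon\le2m$.

Choose a real, rapidly decreasing sequence $q$ with $\hat q=0$ on $\pm I_1$ and $\hat q=\pm2\pi i$ on $\pm I_2$. Put
$$\nu=q+m*(|q|+2m*|k|),\qquad a=\sum_j\nu(j).$$
Since $m\ge\delta_0$, we have $\nu\ge2m*|k|$. Outside $I_0$ we have $\hat\nu=\hat q$. Consequently,
$$k*\nu=k*m_\varepsilon=0,\qquad\hat\nu=\pm2\pi i\ \text{ on }\operatorname{supp}\hat w.\tag{8}$$

**The semigroups.** For $s\in[-1,1]^{\mathbb Z}$, put $\nu_s=\nu+(sm_\varepsilon)*k$, where $sm_\varepsilon$ is the pointwise product. Then $0\le\nu_s\le2\nu$. Also $\nu_s$ has total mass $a$, because $\hat k(0)=0$.

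The compound Poisson generators $\nu_s-a\delta_0$ form a compact convex set $\Theta_\varepsilon$, since they are a continuous affine image of $[-1,1]^{\mathbb Z}$. The moment bounds follow from $\nu_s\le2\nu$. Maximising over $s$ gives the generator
$$G_\varepsilon f=[\nu]f-af+[m_\varepsilon]\big|[k]f\big|.$$

This operator is globally Lipschitz on $\mathcal U$. For $n\ge a$, the functional $f\mapsto f(0)+n^{-1}G_\varepsilon f(0)$ is a sublinear law. By Theorem 3 and convergence of Euler's method, $u(t)=S_t^{\Theta_\varepsilon}f$ solves $u'=G_\varepsilon u$ with $u(0)=f$.

**Agreement at integer times.** Applying $[k]$ to this equation and using (8) gives $[k]u(t)=e^{-at}[k]f$. Duhamel's formula then gives
$$S_t^{\Theta_\varepsilon}f=e^{-at}\Big(e^{t[\nu]}f+\int_0^te^{r[\nu]}\,dr\;[m+\varepsilon w]\big|[k]f\big|\Big).$$
The operator $\int_0^te^{r[\nu]}dr\,[w]$ has an $\ell^1$ kernel with transform
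$$\hat w(\xi)\int_0^te^{r\hat\nu(\xi)}\,dr.$$
By (8), this vanishes identically when $t$ is an integer. At those times $S_t^{\Theta_\varepsilon}$ does not depend on $\varepsilon$.

**Distinctness.** Take $f(x)=\cos(\pi x/3)$. Then $[k]f=\frac12\hat m(0)f$. For integers $j$ we have $|f(j)|=\frac23+\frac13\cos(2\pi j/3)$. Hence
$$G_\varepsilon f(0)-G_0f(0)=\varepsilon\,\hat m(0)^2/12.$$
Since $\hat m(0)\ge1$, the generators are pairwise distinct. ∎

In particular, convergence at time one alone does not imply condition (2) of Theorem 3. To see this, let $F_n$ alternate between $E_{1/n}^{\Theta_0}$ and $E_{1/n}^{\Theta_1}$.

## 9. Two applications

### Stable laws

For a functional $H$, put $D_rH(f)=H(f(r\,\cdot))$. For $\alpha>0$, a law $E$ is *strictly $\alpha$-stable* if $E^{*n}=D_{n^{1/\alpha}}E$ for all $n$.

**Corollary 10.** *The map $\Theta\mapsto E_1^\Theta$ is a bijection from the nonempty compact convex sets satisfying*
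$$D_r\Theta=r^\alpha\Theta\qquad\text{for all }r>0$$
*onto the strictly $\alpha$-stable sublinear laws.*

*Let $\Theta$ be such a set, let $F$ be a law, and let $(a_n)$ be regularly varying of index $1/\alpha$. Then $D_{1/a_n}F^{*n}\to E_1^\Theta$ if and only if*
$$n\big(F(f(\cdot/a_n))-f(0)\big)\to G^\Theta(f)\qquad\text{for all }f\in\mathcal D.$$

*Proof.* If $E$ is strictly stable, put $E_t=D_{t^{1/\alpha}}E$. Then $E_t^{*n}=E_{nt}$. So the semigroup identity holds at rational times, and by (C) this is a Lévy semigroup. Theorem 1 gives $E_t=E_t^\Theta$.

The semigroups $D_rE_t^\Theta$ and $E^\Theta_{r^\alpha t}$ have generators $G^{D_r\Theta}$ and $G^{r^\alpha\Theta}$. By Theorem 1, they coincide exactly when $D_r\Theta=r^\alpha\Theta$. If they coincide for all $r$, then $E_1^\Theta$ is strictly stable and determines every $E_t^\Theta$, hence $\Theta$. This proves the bijection.

Put $F_n=D_{1/a_n}F$. Sufficiency of the stated condition follows from Theorem 3. Conversely, suppose that $F_n^{*n}\to E_1^\Theta$. This sequence of laws is then uniformly tight, and
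$$F_n^{*k}=D_{a_k/a_n}F_k^{*k}.$$
If $k_n/n\to t\ge0$, regular variation gives $a_{k_n}/a_n\to t^{1/\alpha}$. By (C), condition (1) of Theorem 3 holds, which gives necessity. ∎

The individual triplets in $\Theta$ need not be stable. For example, let $\Theta$ consist of all triplets on $\mathbb R$ with mean zero and variance at most one. This set is compact, convex and scale invariant with $\alpha=2$. It gives a strictly 2-stable law that is not $G$-normal, that is, not generated by centred Gaussian triplets.

### The imprecise Poisson process

We use the finitely additive framework of [8]. Let $\mathscr P$ be a nonempty set of counting processes with upper expectation $\overline E$. For bounded $f$ on $\mathbb Z_{\ge0}$, put $E_t(f)=\overline E(f(X_t)\mid X_0=0)$. Consider three conditions.

- **(P1) Markovianity and homogeneity:** $\overline E(f(X_{t+\Delta})\mid X_u=x_u,X_t=x)=E_\Delta(f(x+\cdot))$ for every finite history.
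- **(P2) Orderliness:** $E_\Delta(1_{\ge2})=o(\Delta)$.
- **(P3) Iterated expectations:** $E_{s+t}(f)=E_s\big(x\mapsto E_t(f(x+\cdot))\big)$.

Let $\mathbb P_\Lambda$ be the set of all counting processes consistent with a rate interval $\Lambda$. By [8, Sections 5–7], it satisfies these conditions and has generator $f\mapsto\max_{\lambda\in\Lambda}\lambda(f(1)-f(0))$.

**Corollary 11.** *If $\mathscr P$ satisfies (P1)–(P3), there is a unique compact interval $\Lambda\subset[0,\infty)$ such that $\mathscr P$ and $\mathbb P_\Lambda$ have the same $E_t$ for all $t$. Moreover, $\mathscr P\subseteq\mathbb P_\Lambda$.*

*Proof.* By (P3), $E_t(1_{\ge1})^2\le E_{2t}(1_{\ge2})$. So (P2) gives $E_t\to\delta_0$. Restricting functions on $\mathbb R$ to $\mathbb Z_{\ge0}$ makes $(E_t)$ a Lévy semigroup. Theorem 1(a) provides a finite sublinear generator $G$.

By (P2), $G(f)$ depends only on $f(0)$ and $f(1)$. It is unchanged when a constant is added to $f$. Hence $G(f)=H(f(1)-f(0))$ for a sublinear $H:\mathbb R\to\mathbb R$, and monotonicity gives $H(-1)\le0$. Thus
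$$H(z)=\max_{\lambda\in\Lambda}\lambda z,\qquad\Lambda=[-H(-1),H(1)].$$
Every bounded function on $\mathbb Z_{\ge0}$ extends to an element of $\mathcal D$. The uniqueness in Theorem 1(a) therefore gives the first assertion.

For $P\in\mathscr P$, condition (P1) places each conditional probability of exactly one event in an interval of length $\Delta$ between $-E_\Delta(-1_{\{1\}})$ and $E_\Delta(1_{\{1\}})$. After division by $\Delta$, these bounds tend to the endpoints of $\Lambda$. So $P$ is consistent with $\Lambda$. ∎

Condition (P3) cannot simply be dropped. Take all birth processes that have an arbitrary finite rate in one state and rate zero in every other state. This set satisfies (P1) and (P2), with $E_t(f)=\max(f(0),f(1))$ for $t>0$. It has no bounded rate interval.
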